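\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
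\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Long detours in strongly correlated percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the level sets of the Gaussian free field and the vacant set
of random interlacements on~$\Z^d$, $d\geq 3$. At every supercritical
level, the chemical distance between $0$ and~$x$ is shown to be finite
and larger than any given multiple of~$\|x\|$ with probability at least
$\exp(-\|x\|^{a+o(1)})$, where $a=1-2/(d^2-2d+2)$. The exponential bound
of Antal and Pisztora therefore fails for both models, in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{s_intro}

The level sets of the Gaussian free field~\cite{BLM,RS} and the vacant
set of random interlacements~\cite{Szn10,SS} are the two standard
examples of percolation with long-range dependence on~$\Z^d$, $d\geq 3$.
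The first consists of the sites where a Gaussian field exceeds a given
level, and the second of the sites missed by a Poissonian cloud of random
walk trajectories. In both, correlations at distance~$N$ decay only
like~$N^{2-d}$. Still, at non-critical levels their connectivity
resembles that of Bernoulli percolation. The probability that two sites
at distance~$N$ lie in the same finite cluster is exponentially small
in~$N$ if $d\geq 4$, and in $N/\ln N$ if $d=3$; see
\cite{GRSe,GRSh1,GRSh2}.

A finer comparison is provided by the \emph{chemical distance}, that is,
the graph distance inside the clusters. For supercritical Bernoulli
percolation, Antal and Pisztora~\cite{AnP} proved that if $K$ is large,
then two sites at distance~$N$ are connected, but only by paths longer
than~$KN$, with probability at most~$e^{-\gamma N}$. A stretched
exponential bound for the interlacement set was obtained in~\cite{CP}.
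For the two models considered here, Drewitz, R\'ath and
Sapozhnikov~\cite{DRS} proved a superpolynomial bound, under a hypothesis
that is now known to hold in the whole supercritical
phase~\cite{DGRS,GRSh1}. The best estimates so far are due to
Peretz~\cite{Per} and concern the free field. He showed that, for
large~$K$, the probability that a box of radius~$N$ contains two sites of
large clusters at chemical distance more than~$KN$ is
\begin{equation}
\label{eq_Peretz}
 \text{at most } e^{-\gamma N^{1-2/d}}
 \quad\text{and at least}\quad
 \begin{cases}
  e^{-\gamma' N/\ln N}, & d=3,\\
  e^{-\gamma' N}, & d\geq 4,
 \end{cases}
\end{equation}
and he pointed out the gap between these bounds. His lower bound has the
same order as the connectivity function above. It has thus remained open
whether the Antal--Pisztora theorem holds for these models when
$d\geq 4$, and with a logarithmic correction when $d=3$.

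We show that it does not: in every dimension and at every supercritical
level, long detours are much more likely than large finite clusters. The
method comes from the work of Fribergh and Popov~\cite{FP} on biased
random walks. They observed that in~$\Z^3$ a long thin ``quiver'' has
capacity much smaller than its length, so that it is cheap to insulate it
and to place one path inside. A straight quiver loses this property when
$d\geq 4$, but we recover it by coiling the quiver inside a box.

\subsection{The models}
\label{s_models}
We write $\|\cdot\|$ for the maximum norm, $e_1,\ldots,e_d$ for the
coordinate vectors, $B_y(r)=\{z\in\Z^d:\|z-y\|\leq r\}$,
$\partial B_y(r)=\{z\in\Z^d:\|z-y\|=r\}$ and $B(r)=B_0(r)$. Paths are
nearest-neighbour paths. Let $P_y$ be the law of the simple random walk
$(X_n)$ started from~$y$, let $g$ be its Green's function, and let $g_U$
be the Green's function of the walk killed on leaving~$U$. The
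equilibrium measure and the capacity of a finite set~$F$ are
\[
 e_F(y)=P_y[X_n\notin F\text{ for all }n\geq 1]\,\mathbf{1}_F(y),
 \qquad \capa(F)=\sum_{y}e_F(y).
\]

Each model is a random set $\cS\subset\Z^d$ which depends on a
\emph{level}~$h$. In both cases its law is denoted by~$\bP^h$.
\begin{itemize}
\item \emph{The free field.} Here $h\in\R$ and
$\cS=\{y:\varphi_y\geq h\}$, where $\varphi$ is the centred Gaussian
field with covariance~$g$.
\item \emph{The vacant set.} Here $h>0$, and $\cS$ is the set of sites
not visited by the random interlacements at level~$h$, see~\cite{Szn10}.
The trajectories that hit a finite set~$F$, observed from their entrance
to~$F$, form a Poisson process with intensity $h\sum_y e_F(y)P_y$. Given
the entrance points, they are independent of the rest of the
configuration. Each site is visited $h$ times on average, and
$\bP^h[F\subset\cS]=e^{-h\capa(F)}$.
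\end{itemize}
In both models $\cS$ decreases with~$h$, its law is invariant under the
symmetries of~$\Z^d$, increasing events are positively
correlated~\cite{Pitt,Tei}, and probabilities of local events are
continuous in~$h$. There is a non-trivial critical level~$h_*$ (usually
called~$u_*$ for the vacant set) below which $\cS$ percolates and above
which it does not.

The symbol $\lra$ means connection by a path in~$\cS$, and $\rho(y,z)$ is
the length of a shortest such path from $y$ to~$z$, with
$\rho(y,z)=\infty$ if there is none. The event of interest is
\[
 \DD_K(x)=\big\{0\lra\infty,\ K\|x\|\leq\rho(0,x)<\infty\big\}.
\]

\subsection{Results}
\label{s_results}
Throughout the paper
\[
 a=1-\frac{2}{d^2-2d+2},
\]
so that $a=3/5$ for $d=3$ and $a=4/5$ for $d=4$. We begin with the free
field.

\begin{theorem}
\label{t_gff}
Consider the free field with $d\geq 3$, and fix $h<h_*$ and $K\geq 1$.
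There is $\gamma>0$ such that, whenever $N=\|x\|$ is large enough,
\[
 \bP^h[\DD_K(x)]\geq\exp\big(-\gamma N^{a}\ln N\big).
\]
\end{theorem}

This improves the lower bound in~\eqref{eq_Peretz} by a power of~$N$ in
the exponent. Together with the upper bound there, it shows that for
large~$K$ the decay is truly stretched exponential: all limit points of
$\ln(-\ln\bP^h[\DD_K(x)])/\ln\|x\|$ lie in $[1-2/d,a]$.

The same exponent is obtained for the vacant set, although the proof
takes considerably more work.

\begin{theorem}
\label{t_vacant}
Consider the vacant set with $d\geq 3$, and fix $0<h<h_*$ and $K\geq 1$.
Then, as $N=\|x\|\to\infty$,
\[
 \bP^h[\DD_K(x)]\geq\exp\big(-N^{a+o(1)}\big).
\]
\end{theorem}

Our construction also works in the subcritical phase. There it shows
that the intrinsic radius of a cluster has a much heavier tail than its
Euclidean radius, again in contrast with Bernoulli percolation.

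\begin{theorem}
\label{t_subcrit}
In both models, for $d\geq 3$ and $h>h_*$, as $N\to\infty$,
\[
 \bP^h[\text{there is $y$ with }N\leq\rho(0,y)<\infty]
 \geq\exp\big(-N^{a+o(1)}\big).
\]
\end{theorem}

Let us explain the value of~$a$. A tube of length~$N$ and width~$w$ can
be coiled into a box of capacity about $(Nw^{d-1})^{1-2/d}$. For a cost
of this order in the exponent, we may change the level in the whole box.
We move it to a value at which clusters reach distance~$w$ with
polynomially small probability. The walls of the tube are then sealed for
free, while a path along the tube costs about $N/w$, up to a logarithm.
The two costs agree when $N/w=N^a$.

\begin{remark}
We do not determine the exact exponent, and we do not expect it to
be~$a$. Our proof only uses that a path crossing a box of size~$w$ has
length at least~$w$. If near-critical crossings have length~$w^\Delta$,
the same computation suggests the exponent $d(d-2)/(d(d-2)+2\Delta)$,
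which is~$a$ for $\Delta=1$ and $1-2/d$ for $\Delta=d$. Heuristically,
then, the remaining gap is a question about geodesics at the critical
level.
\end{remark}

Straight corridors surrounded by an insulating layer were used for lower
bounds in \cite{GRSe,Per,GRSh2}, together with the Markov property of the
field or with a change of intensity, and we borrow these tools. The new
ingredients are the coiling, the choice of a level tuned to the width of
the tube, and, for the vacant set, a conditional decoupling that applies
to events of very small probability (Section~\ref{s_find_vacant}).

\section{Preliminary estimates}
\label{s_prelim}
The letters $\gamma,\gamma',\gamma_1,\ldots$ stand for positive constants
that may depend on $d$, $h$, $K$ and on a parameter~$\eps$ introduced
later, but not on $N$ or~$x$. The unnumbered ones may change from line to
line. We always take $N$ large enough.

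We use the following facts about the simple random walk, for which we
refer to~\cite{Law,LL}.
\begin{itemize}
\item[(R1)] $g(y,z)$ is comparable to $(1+\|y-z\|)^{2-d}$, and the walk
from~$y$ hits~$F$ with probability $\sum_z g(y,z)e_F(z)$. Capacity is
monotone and subadditive, and $\capa(B(r))\leq\gamma r^{d-2}$ for
$r\geq 1$.
\item[(R2)] If $f$ is harmonic in $B_y(r)$, then
$|f(y+e_i)-f(y)|\leq\gamma r^{-1}\max_{B_y(r)}|f|$. If also $f\geq 0$,
then $\max f\leq\gamma\min f$ on $B_y(r/2)$ (Harnack's inequality).
\item[(R3)] The walk from~$y$ first hits $\partial B_y(r)$ at any given
site with probability at most $\gamma r^{1-d}$.
\end{itemize}

\subsection{Capacity and changes of measure}
\label{s_capacity}
The first lemma is a version of the estimate on the capacity of a quiver
in~\cite{FP}.

\begin{lemma}
\label{l_quiver}
Let $T=\{0,\ldots,s\}\times\{-w,\ldots,w\}^{d-1}$, where
$s\geq 8w\geq 8$. Then $\capa(T)\leq\gamma s^{d-2}/\ln(s/w)$.
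\end{lemma}
\begin{proof}
Summing the identity $\sum_z g(y,z)e_T(z)=1$ over $y\in T$ gives
\[
 |T|\geq\capa(T)\min_{z\in T}\sum_{y\in T}g(y,z)
 \geq\gamma\capa(T)\,w^{d-1}\sum_{w\leq j\leq s/2}j^{2-d}.
\]
So $\capa(T)$ is at most $\gamma s/\ln(s/w)$ if $d=3$, and at most
$\gamma sw^{d-3}$ if $d\geq 4$.
\end{proof}

All our changes of measure rely on the Cauchy--Schwarz inequality: if
$\bQ\ll\bP$ are probability measures, then for every event~$G$
\begin{equation}
\label{eq_CS}
 \bP[G]\geq\frac{\bQ[G]^2}{\bE\big[(d\bQ/d\bP)^2\big]}.
\end{equation}
Suppose that $\bP$ is the law of the centred Gaussian field with
covariance~$g_U$ (possibly $U=\Z^d$), and that $\bQ$ is its translate by
a function~$f$ with finite support in~$U$. By the Cameron--Martin
formula,
\begin{equation}
\label{eq_CM}
 \bE\big[(d\bQ/d\bP)^2\big]=e^{\mathsf{D}(f)},
 \qquad
 \mathsf{D}(f)=\frac{1}{2d}\sum_{\text{edges }\{y,z\}}
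 \big(f(y)-f(z)\big)^2 .
\end{equation}

\begin{lemma}
\label{l_level}
In either model, let $t$ be another level and $R\geq 1$. If $G$ is
determined by $\cS\cap B(2R)$, then
\[
 \bP^h[G]\geq\bP^t[G]^2\exp\big(-\gamma(t-h)^2R^{d-2}\big).
\]
If $t\geq h$, the same bound holds for the intersection of such an event
with any increasing event.
\end{lemma}
\begin{proof}
For the free field, let $f_0(y)=\min\{1,(3-\|y\|/R)_+\}$, and let $\bQ$
be the law of $\varphi-(t-h)f_0$. Note that
$\mathsf{D}(f_0)\leq\gamma R^{d-2}$. For the vacant set, obtain $\bQ$ by
multiplying by~$t/h$ the intensity of the trajectories that hit $B(2R)$.
The second moment of the density is then
$\exp\big((t-h)^2\capa(B(2R))/h\big)$.

In both cases, the set~$\cS$ under~$\bQ$ can be coupled with a set of
law~$\bP^t$ so that they agree in $B(2R)$ and, if $t\geq h$, so that the
former contains the latter. Now apply~\eqref{eq_CS}.
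\end{proof}

We also need a convenient form of the Chernoff bound. It applies in
particular, with $\gamma_1=1$, to Poisson variables and to sums of
independent indicators.

\begin{lemma}
\label{l_conc}
Let $Z\geq 0$ have mean~$\lambda$, and suppose that
$\ln\bE e^{\theta(Z-\lambda)}\leq\gamma_1\theta^2\lambda$ for
$|\theta|\leq 1$. Then $\Var Z\leq 2\gamma_1\lambda$, and there is
$\gamma>0$, depending only on~$\gamma_1$, such that for all $r>0$
\[
 \bP\big[|\sqrt Z-\sqrt\lambda|\geq r\big]\leq 2e^{-2\gamma r^2}
 \qquad\text{and}\qquad
 \bE\exp\big(\gamma(\sqrt Z-\sqrt\lambda)^2\big)\leq 3 .
\]
\end{lemma}
\begin{proof}
The variance bound follows by letting $\theta\to 0$. If
$|\sqrt Z-\sqrt\lambda|\geq r$, then
$|Z-\lambda|\geq r\max\{r,\sqrt\lambda\}$. Apply the exponential
Chebyshev inequality with $\theta=\pm cr/\max\{r,\sqrt\lambda\}$, where
$c=\min\{1,1/(2\gamma_1)\}$. This gives the tail bound with
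$\gamma=c/4$, and the last claim follows by integration.
\end{proof}

\subsection{Traps}
\label{s_traps}
Fix $K\geq 1$ and $x$ with $\|x\|=N$. By symmetry we may assume that
$x\cdot e_1=N$. Set
\[
 w=\lceil N^{1-a}\rceil,\qquad
 s=\begin{cases}
    8w, & \text{for the free field},\\
    8w\lceil\ln N\rceil, & \text{for the vacant set}.
   \end{cases}
\]
Let $m$ be the smallest odd integer with $s(m+1)^d\geq 4KN$, and put
$R=10s(m+1)$. Then $R^d\leq\gamma Ns^{d-1}\leq N^{9/5+o(1)}$, so
$R=o(N)$. The definition of~$a$ gives
\begin{equation}
\label{eq_R}
 R^{d-2}\leq\gamma N^a(s/w)^{d}.
\end{equation}

\subsubsection{The coiled quiver}
The grid $\{0,\ldots,m\}^d$ has a Hamiltonian path from~$0$ to~$me_1$.
Indeed, one can traverse the $m+1$ layers orthogonal to~$e_1$ along a
fixed Hamiltonian path of a layer, alternately forwards and backwards.
Dilating by~$10s$, we obtain a self-avoiding path in~$\Z^d$ of length
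\[
 L_0=10s\big((m+1)^d-1\big)\geq 40KN-10s .
\]
Choose $x'\in 10s\Z^d$ with $\|x-x'\|\leq 5s$. Continue the path in the
direction~$e_1$ until its first coordinate is that of~$x'$, and then
adjust the other coordinates one at a time. The result is a self-avoiding
path $\chi_0=0,\chi_1,\ldots,\chi_L=x'$ along the edges of the lattice
$10s\Z^d$, with $L\leq\gamma N$. Finally, let $\chi'$ be a shortest path
from $x'$ to~$x$ made of at most~$d$ axis-parallel segments, and let
$\Gamma$ be the set of sites of $\chi$ and~$\chi'$. We record three
properties.
\begin{itemize}
\item[(G1)] If $\|\chi_i-\chi_j\|<10s$, then $|i-j|\leq 20s$. This is
because disjoint edges of $10s\Z^d$ are at distance at least~$10s$.
\item[(G2)] The intersection of~$\Gamma$ with any box of radius at
most~$s$ is a union of a bounded number of axis-parallel segments.
\item[(G3)] Every site is within distance~$15s$ of a site whose distance
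to~$\Gamma$ is at least~$5s$. One may take the centre of a cell of
$10s\Z^d$ that does not have $x'$ as a corner.
\end{itemize}
Write $\rr(y)$ for the distance from $y$ to~$\Gamma$, and introduce the
nested tubes
\[
 A=\{\rr\leq w\},\qquad V=\{\rr\leq s\},\qquad U=\{\rr\leq 2s\}.
\]
We have $|U|\leq\gamma Ns^{d-1}\leq N^{9/5+o(1)}$.

A \emph{trap} consists of a wall around~$U$ and a thread inside~$A$. The
\emph{wall} is the event
\[
 \WW=\big\{\text{no $y\in B(R)$ with $\rr(y)=4s$ satisfies }
 y\lra\partial B_y(w)\big\},
\]
which is determined by the sites of $B(2R)\setminus U$. The \emph{thread}
is the event $\EE=E_1\cap\dots\cap E_k$, where $E_1,\ldots,E_k$ is the
following list:
\begin{itemize}
\item for each $1\leq j\leq L/(2w)$, the event that $\chi_{2w(j-1)}$
and~$\chi_{2wj}$ are connected in~$\cS$ within the union of the boxes of
radius~$w$ centred at them;
\item for each site $y$ of~$\chi'$, the event $\{y\in\cS\}$.
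\end{itemize}
These events are increasing and are determined by $\cS\cap A$, and
\[
 k\leq L/(2w)+5ds+1\leq\gamma N^a .
\]
Since $2w$ divides~$10s$, the event~$\EE$ implies that $0\lra x$.

\begin{lemma}
\label{l_detour}
On~$\WW$, every path in~$\cS$ from~$0$ to $\partial B(R)$ has length at
least~$KN$.
\end{lemma}
\begin{proof}
Let $y_0=0,\ldots,y_n$ be such a path, stopped at its first visit to
$\partial B(R)$. If $\rr(y_i)=4s$ for some~$i$, then $\|y_i\|>w$, and the
way back to~$0$ connects $y_i$ to $\partial B_{y_i}(w)$. This is excluded
on~$\WW$. Hence $\rr(y_i)<4s$ for all~$i$.

Since $\chi'$ lies outside $B(2R)$, we can choose indices $\iota(i)$,
with $\iota(0)=0$, such that $\|y_i-\chi_{\iota(i)}\|<4s$. By~(G1),
$|\iota(i)-\iota(i')|\leq 20s$ whenever $|i-i'|\leq s$. On the other
hand, $\|\chi_{\iota(n)}\|>R-4s>10sm$, so $\iota(n)\geq L_0$. Therefore
$n\geq L_0/20-s\geq KN$.
\end{proof}

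\subsubsection{Choice of the level}
The function $t\mapsto\bP^t[0\lra\partial B(w)]$ is continuous and tends
to~$0$ as $t\to\infty$. At a fixed supercritical level, it is bounded
below uniformly in~$N$. We can therefore choose $t=t(N)$ such that
\begin{equation}
\label{eq_t}
 \bP^t[0\lra\partial B(w)]=N^{-3},
\end{equation}
and this~$t$ exceeds any fixed supercritical level once $N$ is large.
Since $\bP^t[0\in\cS]\geq N^{-3}$, we also have
\begin{equation}
\label{eq_t_bound}
 |t|\leq\gamma\sqrt{\ln N}\ \text{ for the free field},\qquad
 t\leq\gamma\ln N\ \text{ for the vacant set}.
\end{equation}

\begin{lemma}
\label{l_pieces}
We have $\bP^t[\WW]\geq 1-N^{-1}$, and $\bP^t[E_j]\geq N^{-10}$ for
all~$j$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq_t} and the union bound, because
$|B(R)|\leq N^2$. For the events $\{y\in\cS\}$ the second claim is clear.

For the other events we use a familiar reflection argument
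(see, for instance,~\cite{Cerf}). By~\eqref{eq_t} and symmetry, some
site~$y$ with $y\cdot e_1=w$ is connected to~$0$ within $B(w)$ with
probability at least $N^{-3}/|B(w)|\geq N^{-5}$. It is connected
to~$2we_1$ within $B_{2we_1}(w)$ with the same probability. These two
events are increasing, so both occur with probability at least~$N^{-10}$.
\end{proof}

By positive correlation, $\bP^t[\EE]\geq N^{-10k}$. This does not yet
give a trap, since $\WW$ is decreasing and conditioning on the very
unlikely event~$\EE$ might destroy it. As in~\cite{FP}, we shall first
reveal the configuration outside the quiver, and then estimate the
conditional probability of what we need inside.

\subsection{Finding traps in the level sets of the free field}
\label{s_find_gff}

\begin{proposition}
\label{p_gff}
For the free field, $\bP^t[\EE\cap\WW]\geq\exp(-\gamma N^a\ln N)$.
\end{proposition}
\begin{proof}
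Let $\FF=\sigma(\varphi_y,\,y\notin U)$. By the Markov property of the
field, $\varphi=\psi+\xi$, where $\xi$ is $\FF$-measurable and $\psi$ is
a centred Gaussian field with covariance~$g_U$, independent of~$\FF$. For
$y\in A$, the variable~$\xi_y$ is centred Gaussian with variance
$g(y,y)-g_U(y,y)\leq\gamma w^{2-d}$. Thus, for
$\delta=\gamma_2w^{1-d/2}\sqrt{\ln N}$ with $\gamma_2$ large enough, the
event $\GG=\{\max_A|\xi|\leq\delta\}$ has probability at least
$1-N^{-11}$.

On~$\GG$ we have $\{\varphi\geq t\}\cap A\subset\{\psi\geq t-\delta\}$.
By Lemma~\ref{l_pieces}, the set $\{\psi\geq t-\delta\}$ therefore
satisfies~$E_j$ with probability at least $N^{-10}-N^{-11}\geq N^{-11}$.
Since $g_U\geq 0$, increasing events of~$\psi$ are positively
correlated~\cite{Pitt}, and so
\[
 \bP\big[\{\psi\geq t-\delta\}\text{ satisfies }\EE\big]\geq N^{-11k}.
\]
The function $f=2\delta\min\{1,(2-\rr/s)_+\}$ is supported in~$U$ and
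equals~$2\delta$ on~$A$. Its energy is
\[
 \mathsf{D}(f)\leq\gamma\delta^2|U|s^{-2}\leq\gamma(N/w)\ln N .
\]
Hence, by \eqref{eq_CS} and~\eqref{eq_CM},
\begin{equation}
\label{eq_psi}
 \bP\big[\{\psi\geq t+\delta\}\text{ satisfies }\EE\big]
 \geq N^{-22k}e^{-\mathsf{D}(f)}\geq\exp(-\gamma N^a\ln N).
\end{equation}
The event in~\eqref{eq_psi} is independent of $\GG\cap\WW$, which belongs
to~$\FF$ and has probability at least~$1/2$. When both occur, the set
$\{\varphi\geq t\}$ satisfies $\EE$ and~$\WW$.
\end{proof}

\subsection{Finding traps in the vacant set}
\label{s_find_vacant}
Here we prove the counterpart of Proposition~\ref{p_gff}.

\begin{proposition}
\label{p_vacant}
For the vacant set and any fixed $\eps\in\big(0,\frac{1-a}{2d+1}\big)$,
\[
 \bP^t[\EE\cap\WW]\geq\exp\big(-N^{a+(2d+3)\eps}\big).
\]
\end{proposition}

The decoupling inequalities of~\cite{PT,AlP} do not suffice for this,
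because their error terms are additive and far larger than~$N^{-10k}$.
Moreover, once the outside of~$U$ is revealed, the pieces of trajectories
inside~$U$ no longer form a Poisson process, and positive correlation is
not available. Our way around this is to sort these pieces into a small
number of types. The outside then acts on~$A$ essentially only through
the number of pieces of each type, and these numbers can be adjusted at a
small cost.

In the rest of this subsection the level is~$t$, we write $\bP$
for~$\bP^t$, and $M=N^{a+(2d+1)\eps}$. Note that $k\ln N\leq M\leq N$.

\subsubsection{Bridges}
We use an excursion decomposition like those of~\cite{PT,AlP}. An
\emph{excursion} of a trajectory starts when it enters~$V$ and ends when
it next leaves~$U$; the following excursion starts at the following
entrance to~$V$. The \emph{bridge} of an excursion is its part up to its
last visit to~$V$. Both endpoints of a bridge satisfy $\rr=s$, and all
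visits to~$A$ take place during bridges. The expected total number of
bridges is at most $t|V|\leq N^2$.

Let $\FF$ be the $\sigma$-algebra generated by the trajectories with
their bridges erased, so that only the endpoints of each bridge are kept.
Then $\WW\in\FF$. A bridge from $y$ to~$z$ can be replaced by any other
path from $y$ to~$z$ in~$U$ without affecting the rest of the
decomposition. Consequently, given~$\FF$, the bridges are independent,
and the one from $y$ to~$z$ has the law~$P_{y,z}$ which gives mass
$(2d)^{-n}/g_U(y,z)$ to each $n$-step path from $y$ to~$z$ in~$U$.
Under~$P_{y,z}$, the path begins with a given $n$-step path from $y$
to~$v$ in~$U$ with probability
\begin{equation}
\label{eq_doob}
 (2d)^{-n}g_U(v,z)/g_U(y,z),
\end{equation}
and in that case it continues according to~$P_{v,z}$.

Cut a path into \emph{stages}, each of which ends when the path reaches
distance~$s/8$ from the site where the stage began (the last one may be
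incomplete). By~(G3) and the invariance principle, the simple random walk
started anywhere in~$U$ leaves~$U$ within a bounded number of stages with
probability bounded away from~$0$. So the number of stages in an
excursion has an exponential tail, uniformly in~$N$ and in the starting
point. We can thus fix~$\gamma_3$ such that, with
$\ell=\lceil\gamma_3\ln N\rceil$, the expected number of bridges with
more than~$\ell$ stages is at most~$N^{-21}$.

Call a pair $(y,z)$ with $\rr(y)=\rr(z)=s$ \emph{regular} if
\[
 P_{y,z}[\text{the path has more than $\ell$ stages}]\leq N^{-1}.
\]
Regular pairs satisfy $\|y-z\|\leq\ell s$. Conditioning on~$\FF$, we see
that
\begin{equation}
\label{eq_irregular}
 \bE[\text{number of bridges whose pair of endpoints is not regular}]
 \leq N^{-20}.
\end{equation}

The next lemma is where the small capacity of a thin quiver is used.

\begin{lemma}
\label{l_avoid}
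If $(y,z)$ is regular, then
$P_{y,z}[\text{the path avoids }A]\geq N^{-\eps}$.
\end{lemma}
\begin{proof}
Fix a small $\eta\in(0,1/8)$; the constants in this proof do not depend
on it. Say that a stage is \emph{good} if it avoids~$A$ and ends at a
site where $\rr\geq\eta s$. Consider a stage that starts at a site~$v$
with $\rr(v)\geq\eta s$. If $\rr(v)>s/4$, it is certainly good.

If $\rr(v)\leq s/4$, then $g_U(\cdot,z)$ is positive and harmonic in
$B_v(s/2)$. By~\eqref{eq_doob} and Harnack's inequality, the law of the
stage is at most $\gamma$ times that of a stage of the simple random
walk. By~(G2), at most $\gamma s(\eta s)^{d-2}$ sites of
$\partial B_v(s/8)$ have $\rr<\eta s$. So, by~(R3), the walk ends its
stage at one of them with probability at most~$\gamma\eta$. Again
by~(G2), the set $A\cap B_v(s/8)$ is covered by a bounded number of
copies of the set~$T$ of Lemma~\ref{l_quiver}. It lies at distance at
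least $\eta s/2$ from~$v$, so by~(R1) the walk hits it with probability
at most $\gamma\eta^{2-d}/\ln(s/w)$. This tends to~$0$ as $N\to\infty$.

In all cases, the stage is good with conditional probability at least
$1-\gamma\eta$. Hence the first~$\ell$ stages (or all of them, if there
are fewer) are good with probability at least $(1-\gamma\eta)^\ell$,
which exceeds $2N^{-\eps}$ if $\eta$ is small. It remains to subtract the
probability, at most~$N^{-1}$, that there are more than~$\ell$ stages.
\end{proof}

\subsubsection{Types}
The \emph{trace} of a path is the set of sites of~$A$ that it visits. Up
to a negligible error, the traces of all bridges can be sampled from a
short list of distributions.

\begin{lemma}
\label{l_types}
There is a set~$\BB$ of \emph{types}, with $|\BB|\leq M$, and for each
$b\in\BB$ a site~$y_b$ with $\rr(y_b)=s$ and a probability
measure~$\mu_b$ on the non-empty subsets of~$A$, such that the following
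holds. For every regular pair $(y,z)$, the law of the trace
under~$P_{y,z}$ can be written as
\begin{equation}
\label{eq_mixture}
 p_\emptyset\delta_\emptyset+\sum_{b\in\BB}p_b\mu_b+\mu_*,
\end{equation}
where $p_\emptyset\geq N^{-\eps}$, $p_b\geq 0$, $p_b=0$ unless
$\|y-y_b\|\leq sN^{-\eps}$, and $\mu_*$ is a non-negative measure of mass
at most~$N^{-22}$.
\end{lemma}
\begin{proof}
For non-empty $F\subset A$, let $\Phi_F(y,z)$ be the sum of $(2d)^{-n}$
over all~$n$ and all $n$-step paths from $y$ to~$z$ in~$U$ with
trace~$F$. Decomposing on the first or on the last step, we see that
$\Phi_F$ is harmonic in each variable on $\{s/2\leq\rr\leq 3s/2\}$. We
regard it as a function of $\by=(y,z)\in\Z^{2d}$.

Partition $\Z^d$ into cubes of side $\lfloor sN^{-\eps}\rfloor$, and call
a product of two cubes a \emph{bin} if it contains a regular pair. At
most $\gamma(N/s)N^{d\eps}$ cubes meet~$V$, so there are at most
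$\gamma(N/s)\ell^dN^{2d\eps}$ bins. Fix one bin and a regular pair
$\by_0=(y_0,z_0)$ in it.

Let $J=\lceil 23/\eps\rceil$, and write $\nabla^\alpha$ for the iterated
forward difference with multi-index $\alpha\in\Z_+^{2d}$. Harnack's
inequality in each variable gives $\Phi_F\leq\gamma\Phi_F(\by_0)$ within
distance~$s/4$ of~$\by_0$. Differences of harmonic functions are
harmonic, so repeated use of~(R2) yields
\begin{equation}
\label{eq_diff}
 |\nabla^\alpha\Phi_F(\by)|\leq\gamma_4s^{-|\alpha|}\Phi_F(\by_0)
 \qquad\text{for $\|\by-\by_0\|\leq s/8$ and $|\alpha|\leq J$},
\end{equation}
with $\gamma_4$ independent of~$F$.

Now let $\by=\by_0+\bv$ be a regular pair in the same bin, so that
$\|\bv\|\leq sN^{-\eps}$. Newton's interpolation formula gives
\begin{equation}
\label{eq_newton}
 \Big|\Phi_F(\by)-\sum_{|\alpha|<J}\binom{\bv}{\alpha}
 \nabla^\alpha\Phi_F(\by_0)\Big|\leq\zeta\,\Phi_F(\by_0),
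 \qquad \zeta=\gamma N^{-23}.
\end{equation}
Indeed, as a function of~$\bv$, the remainder has vanishing differences
of order less than~$J$ at~$0$, and its differences of order~$J$ are those
of~$\Phi_F$. Summing $J$ times along lattice paths and
using~\eqref{eq_diff}, we bound it by
$(2d\|\bv\|)^J\gamma_4s^{-J}\Phi_F(\by_0)$.

On the non-empty subsets of~$A$, define the measures
\[
 \kappa(F)=\Phi_F(\by_0),\qquad
 \kappa_{\alpha,\pm}(F)=\Phi_F(\by_0)\pm
 \gamma_4^{-1}s^{|\alpha|}\nabla^\alpha\Phi_F(\by_0),
 \quad 1\leq|\alpha|<J .
\]
They depend only on the bin, and they are non-negative
by~\eqref{eq_diff}. The numbers
$c_\alpha=\gamma_4s^{-|\alpha|}\binom{\bv}{\alpha}$, $1\leq|\alpha|<J$,
satisfy $\sum|c_\alpha|\leq\gamma N^{-\eps}$. We can
rewrite~\eqref{eq_newton} as
\[
 \Phi_F(\by)=\Big(1-\zeta-\sum_\alpha|c_\alpha|\Big)\kappa(F)
 +\sum_\alpha|c_\alpha|\,\kappa_{\alpha,\sgn c_\alpha}(F)+\kappa_*(F),
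\]
where $0\leq\kappa_*\leq 2\zeta\kappa$. All the terms are non-negative,
so $\Phi_F(\by)\geq\kappa(F)/2$, and therefore
$\kappa_*(F)\leq 4\zeta\Phi_F(\by)$.

Under~$P_{y,z}$ the trace equals~$F$ with probability
$\Phi_F(\by)/g_U(y,z)$. Dividing the last display by $g_U(y,z)$ thus
gives~\eqref{eq_mixture}, with $\mu_*$ of mass at most
$4\zeta\leq N^{-22}$. The types of the bin are the non-zero measures
among $\kappa$ and the~$\kappa_{\alpha,\pm}$, normalised, and for them
$y_b=y_0$. Each bin has a bounded number of types, so $|\BB|\leq M$. The
bound on~$p_\emptyset$ is Lemma~\ref{l_avoid}.
\end{proof}

Using independent extra randomness, we give each bridge a \emph{label} in
$\{\emptyset,*\}\cup\BB$. If its endpoints are not regular, the label
is~$*$. Otherwise it is drawn with probabilities proportional to the
masses that the terms of~\eqref{eq_mixture} give to its trace. Thus,
given~$\FF$, the labels are independent, and a bridge with regular
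endpoints has label $\emptyset$ or~$b$ with probability $p_\emptyset$
or~$p_b$, respectively. Given $\FF$ and all the labels, the traces are
independent, those labelled~$\emptyset$ are empty, and those labelled~$b$
have law~$\mu_b$. By~\eqref{eq_irregular} and Lemma~\ref{l_types},
\begin{equation}
\label{eq_star}
 \bP[\text{some bridge is labelled }*]\leq 2N^{-20}.
\end{equation}
Let $Z_b$ be the number of bridges labelled~$b$, let
$\bZ=(Z_b)_{b\in\BB}$, and put $\lambda_b=\bE Z_b$. We discard the types
with $\lambda_b=0$.

\begin{lemma}
\label{l_counts}
Each $Z_b$ satisfies the hypothesis of Lemma~\ref{l_conc}, with a
constant that does not depend on $b$ or~$N$.
\end{lemma}
\begin{proof}
Let $\nu_j$ be the expected number of trajectories with at least~$j$
bridges labelled~$b$, so that $\nu_1\leq\lambda_b$. At the end of the
excursion that carries its $j$th such bridge, a trajectory is
outside~$U$, hence at distance at least~$s$ from~$y_b$. To produce
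another one it must return to $B_{y_b}(sN^{-\eps})$. By the strong Markov
property and~(R1), this has probability at most~$1/10$. Hence
$\nu_j\leq 10^{1-j}\lambda_b$. The labelled trajectories form a Poisson
process, so for $|\theta|\leq 1$
\[
 \ln\bE e^{\theta(Z_b-\lambda_b)}
 =\sum_{j\geq 1}(\nu_j-\nu_{j+1})(e^{\theta j}-1-\theta j)
 \leq\theta^2\sum_{j\geq 1}\nu_jj^2e^{j}\leq\gamma\theta^2\lambda_b .
 \qedhere
\]
\end{proof}

\subsubsection{Conditional probability of the thread}
For $\bn\in\Z_+^{\BB}$, take independent random sets, $n_b$ of them with
law~$\mu_b$ for each~$b$, and let $\cS(\bn)$ be the complement of their
union in~$A$. Let $q(\bn)$ and $q_j(\bn)$ be the probabilities that
$\cS(\bn)$ satisfies $\EE$ and~$E_j$, respectively. These functions are
non-increasing in~$\bn$. When no label is~$*$, the conditional
probabilities of $\EE$ and~$E_j$, given $\FF$ and the labels, are
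$q(\bZ)$ and~$q_j(\bZ)$.

We first find a vector of counts that favours the thread and is not far
from the mean.

\begin{lemma}
\label{l_target}
There is a deterministic $\bn\in\Z_+^{\BB}$ such that
\[
 q(\bn)\geq e^{-12M}\qquad\text{and}\qquad
 \sum_{b}\big(\sqrt{n_b}-\sqrt{\lambda_b}\big)^2\leq\gamma M\ln^2N .
\]
\end{lemma}
\begin{proof}
Let $\bPi=(\Pi_b)$ be independent Poisson variables with means
$\pi_b=(\sqrt{\lambda_b}-2\ln N)_+^2$, independent of~$\bZ$. If
$\Pi_b>Z_b$, then $\pi_b>0$, and either
$\sqrt{\Pi_b}>\sqrt{\pi_b}+\ln N$ or
$\sqrt{Z_b}<\sqrt{\lambda_b}-\ln N$. By Lemmas \ref{l_conc}
and~\ref{l_counts}, this has probability at most $4e^{-\gamma\ln^2N}$.
Using the monotonicity of~$q_j$, then \eqref{eq_star} and
Lemma~\ref{l_pieces}, we obtain
\[
 \bE q_j(\bPi)\geq\bE q_j(\bZ)-4Me^{-\gamma\ln^2N}
 \geq\bP[E_j]-3N^{-20}\geq N^{-11}.
\]
In the construction of $\cS(\bPi)$, the numbers of times that the
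different sets $F\subset A$ are sampled are independent Poisson
variables, and each~$E_j$ is decreasing in these numbers. Harris'
inequality therefore gives
\[
 \bE q(\bPi)\geq N^{-11k}\geq e^{-11M}.
\]
Put $\Sigma(\bn)=\sum_b(\sqrt{n_b}-\sqrt{\pi_b})^2$. By
Lemma~\ref{l_conc} and independence,
$\bE e^{\gamma\Sigma(\bPi)}\leq 3^M$, so
$\bP[\Sigma(\bPi)>\gamma_5M]\leq e^{-12M}$ for a large
constant~$\gamma_5$. Since $e^{-11M}>2e^{-12M}$, some~$\bn$ has both
$\Sigma(\bn)\leq\gamma_5M$ and $q(\bn)\geq e^{-12M}$. Finally,
$|\sqrt{\pi_b}-\sqrt{\lambda_b}|\leq 2\ln N$ for every~$b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_vacant}]
Let $\hl_b=\bE[Z_b\mid\FF]$. By Lemmas \ref{l_conc} and~\ref{l_counts},
\[
 \bE\Big(\sqrt{\hl_b}-\sqrt{\lambda_b}\Big)^2
 \leq\frac{\Var\hl_b}{\lambda_b}\leq\frac{\Var Z_b}{\lambda_b}
 \leq\gamma .
\]
Let $\GG\in\FF$ be the event that there are at most~$N^3$ bridges, that
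all of them have regular endpoints, and that
$\sum_b(\hl_b^{1/2}-\lambda_b^{1/2})^2\leq M\ln N$. By Markov's
inequality and~\eqref{eq_irregular}, $\bP[\GG]\to 1$. With $\bn$ as in
Lemma~\ref{l_target}, we have on~$\GG$
\begin{equation}
\label{eq_close}
 \sum_b\Big(\sqrt{\hl_b}-\sqrt{n_b}\Big)^2\leq\gamma M\ln^2N .
\end{equation}

Condition on~$\FF$ and assume that $\GG$ occurs. Denote by
$p_{i,\emptyset}$ and~$p_{i,b}$ the label probabilities of the $i$th
bridge, so that $\hl_b=\sum_ip_{i,b}$. Choose $\vartheta_b\in[0,1]$ such
that
\[
 \sqrt{\vartheta_b\hl_b}
 =\min\Big\{\sqrt{\hl_b},\ \big(\sqrt{n_b}-\ln N\big)_+\Big\}.
\]
Let $\bQ$ be the law of independent labels in which each $p_{i,b}$ is
replaced by $\vartheta_bp_{i,b}$, the mass removed being given to the
label~$\emptyset$. Consider the event
\[
 H=\{\text{no label is $*$, and $Z_b\leq n_b$ for all $b$}\}.
\]
Under~$\bQ$, the variable $Z_b$ is a sum of independent indicators with
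mean $\vartheta_b\hl_b$. Either this mean is zero, or its square root is
at most $\sqrt{n_b}-\ln N$. So, by Lemma~\ref{l_conc},
\[
 \bQ[H]\geq 1-N^3N^{-22}-2Me^{-\gamma\ln^2N}\geq\tfrac12 .
\]
The second moment of the density of~$\bQ$ with respect to the conditional
law of the labels equals
\[
 \prod_i\bigg(1+\sum_bp_{i,b}(1-\vartheta_b)^2
 +\frac{1}{p_{i,\emptyset}}
 \Big(\sum_bp_{i,b}(1-\vartheta_b)\Big)^2\bigg).
\]
By the Cauchy--Schwarz inequality and the bound
$p_{i,\emptyset}\geq N^{-\eps}$, this is at most
$\exp\big(2N^\eps\sum_b\hl_b(1-\vartheta_b)^2\big)$. Moreover,
\[
 \hl_b(1-\vartheta_b)^2
 \leq 4\Big(\sqrt{\hl_b}-\sqrt{\vartheta_b\hl_b}\Big)^2
 \leq 4\Big(\Big|\sqrt{\hl_b}-\sqrt{n_b}\Big|+\ln N\Big)^2 .
\]
Combining these bounds with \eqref{eq_close} and~\eqref{eq_CS}, we get
\[
 \bP[H\mid\FF]\geq\tfrac14\exp\big(-\gamma N^\eps M\ln^2N\big)
 \qquad\text{on }\GG .
\]
On~$H$ we have $q(\bZ)\geq q(\bn)\geq e^{-12M}$. Hence
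\[
 \bP[\EE\mid\FF]\geq\exp\big(-\gamma N^\eps M\ln^2N\big)
 \qquad\text{on }\GG .
\]
The event $\GG\cap\WW$ belongs to~$\FF$ and has probability at
least~$1/2$, so the proposition follows by integrating over it.
\end{proof}

\section{Proofs of the main theorems}
\label{s_proofs}

\subsection{The supercritical phase}
We prove Theorems \ref{t_gff} and~\ref{t_vacant} together. Fix $h<h_*$,
and let $t$ be given by~\eqref{eq_t}, so that $t>h$ for large~$N$. The
event~$\WW$ is determined by $\cS\cap B(2R)$ and $\EE$ is increasing.
Lemma~\ref{l_level} thus gives
\begin{equation}
\label{eq_back}
 \bP^h[\EE\cap\WW]
 \geq\bP^t[\EE\cap\WW]^2\exp\big(-\gamma(t-h)^2R^{d-2}\big).
\end{equation}
By \eqref{eq_R} and~\eqref{eq_t_bound}, the quantity $(t-h)^2R^{d-2}$ is
at most $\gamma N^a\ln N$ for the free field, and at most $N^{a+o(1)}$
for the vacant set. We now use Propositions \ref{p_gff}
and~\ref{p_vacant}, recalling that $\eps$ is arbitrarily small. They show
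that the right-hand side of~\eqref{eq_back} is at least
$\exp(-\gamma N^a\ln N)$ in the first case and $\exp(-N^{a+o(1)})$ in the
second.

On $\EE\cap\WW$ the sites $0$ and~$x$ are connected. Any path between
them meets $\partial B(R)$, because $R<N$. By Lemma~\ref{l_detour},
\[
 \EE\cap\WW\subset\{KN\leq\rho(0,x)<\infty\}.
\]

It remains to make the cluster of the origin infinite. For this, and only
for this, we use that in both models, for $h<h_*$ and large $N=\|x\|$,
\[
 \bP^h[0\lra x,\ 0\not\lra\infty]\leq\exp(-\gamma N/\ln N).
\]
This is proved in~\cite{GRSe} for the free field and in
\cite[Theorem~1.4]{GRSh1} for the vacant set. Since $a<1$, this
probability is negligible compared with our lower bound on
$\bP^h[\EE\cap\WW]$. Subtracting it proves both theorems.
\qed

\subsection{The subcritical phase}
Finally, we prove Theorem~\ref{t_subcrit}. Fix $h>h_*$, and carry out the
construction of Section~\ref{s_traps} with $K=1$ and $x=Ne_1$. Neither
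the level~$t$ nor Propositions \ref{p_gff} and~\ref{p_vacant}
involve~$h$. The event
\[
 G=\WW\cap\{0\lra\partial B(R)\}
\]
contains $\EE\cap\WW$ and is determined by $\cS\cap B(2R)$. The first
part of Lemma~\ref{l_level} holds whatever the sign of $t-h$, so the same
computation as above gives $\bP^h[G]\geq\exp(-N^{a+o(1)})$. On~$G$, some
$y\in\partial B(R)$ is connected to the origin, and $\rho(0,y)\geq N$ by
Lemma~\ref{l_detour}.
\qed

\end{document}
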